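\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\arr}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title[Smale spaces with virtually nilpotent splitting]{A short proof of the classification of Smale spaces with virtually nilpotent splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Nekrashevych proved that a connected and locally connected Smale space is topologically conjugate to a hyperbolic infra-nilmanifold automorphism if its local product structure becomes global in a covering with virtually nilpotent deck group. We give a short self-contained proof. Hyperbolicity of the induced automorphism of the deck group follows from one inequality, used twice at each step of the lower central series. We then show directly that Franks' semiconjugacy is a homeomorphism.
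\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Smale space, in the sense of D.~Ruelle~\cite{ruelle}, is a homeomorphism of a compact metric space that is locally the product of a contraction and an expansion. The algebraic examples are constructed as follows. Let $L$ be a simply connected nilpotent Lie group, and let $G$ be a group of \emph{affine maps} $y\mapsto\alpha(y)\cdot t$, where $\alpha\in\mathop{\mathrm{Aut}}(L)$ and $t\in L$, acting on $L$ freely, properly, and co-compactly. Let $\Phi$ be an automorphism of $L$ that normalizes $G$ and is \emph{hyperbolic}, i.e., its differential $D\Phi$ has no eigenvalues on the unit circle. The map induced by $\Phi$ on $G\backslash L$ is called a \emph{hyperbolic infra-nilmanifold automorphism}.

The question whether every Anosov diffeomorphism is conjugate to such a map goes back to S.~Smale~\cite{smale}. J.~Franks~\cite{franks} and A.~Manning~\cite{manning} answered it for diffeomorphisms of tori and nilmanifolds. K.~Hiraide~\cite{hiraide} and N.~Sumi~\cite{sumi} extended the answer to expansive homeomorphisms of these manifolds with the shadowing property; see also~\cite{doucette}. M.~Brin and A.~Manning~\cite{brinmanning} treated Anosov diffeomorphisms whose universal covering has global product structure and polynomial growth; see~\cite{hammerlindl} for this formulation.

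All these results concern manifolds. V.~Nekrashevych removed this assumption in~\cite{nek}. He calls a covering $A\times B\arr\X$ of a Smale space a \emph{splitting} if it carries the two factors onto the stable and unstable leaves (see Definition~\ref{def:splitting}), and proves the following theorem~\cite[Theorems~1.4 and~6.1]{nek}.

\begin{theorem}
\label{th:main}
If a connected and locally connected Smale space $(\X, f)$ admits a splitting whose group of deck transformations is virtually nilpotent, then it is topologically conjugate to a hyperbolic infra-nilmanifold automorphism.
\end{theorem}

The main difficulty is to show that $f$ induces a hyperbolic automorphism of the deck group. On a nilmanifold this is done with the Lefschetz formula, which is not available here. The proof in~\cite{nek}, the only one known to us, extends the action of the center $\Z^d$ of a nilpotent deck group to an action of $\R^d$. It shows that this action is locally Lipschitz and that the quotient is again a split Smale space, and then argues by induction. The conjugacy is obtained from a separate rigidity theorem, which realizes the leaves as boundaries of Gromov hyperbolic graphs.

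We give a proof that needs none of these constructions. It is based on two observations.

The first is that the induction does not require a quotient space. Fix $(a_0, b_0)\in A\times B$. The only thing one has to know about a term $H$ of the central series is that
\begin{equation}
\label{eq:intro}
\text{$Ha_0\times Hb_0$ lies within bounded distance of the orbit $H(a_0, b_0)$.}
\end{equation}
This property implies hyperbolicity on the next quotient of the series, which in turn implies the property for the next term. Both implications come from inequality~\eqref{eq:key} below.

The second is that the image $Y\subset L$ of Franks' semiconjugacy is closed, invariant, coarsely dense, and closed under intersecting stable and unstable cosets. This forces $Y=L$, so neither a degree argument nor a rigidity theorem is needed.

Several ingredients are taken from earlier work. The contents of Section~\ref{s:splittings} are essentially known: connectedness of leaves, uniqueness of splittings, and the halving inequality for chain metrics appear in~\cite[Propositions~4.3, 5.3, and~3.1]{nek}. The functions $D_\pm$ of Section~\ref{s:hyperbolicity} were introduced for central elements in~\cite[Section~6]{nek}, where they are used to prove hyperbolicity on the center. What we add is their definition modulo a subgroup, and the induction on~\eqref{eq:intro}. The semiconjugacy is due to J.~Franks~\cite[Theorem~2.2]{franks}, and its injectivity is the classical consequence of global product structure. Our last step is a variant of the argument showing that conjugacies between hyperbolic nilmanifold automorphisms are affine, cf.~\cite{walters}. We prove all of this below. The only results quoted without proof are textbook facts on coverings and nilpotent groups; the latter are listed in Subsection~\ref{ss:malcev}.

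\begin{remark}
The affine action of the deck group is an outcome of the proof. If one fixes such an action in advance, then the distinction between automorphisms and affine maps becomes essential, see~\cite{dekimpe}.
\end{remark}

\subsection*{Structure of the paper}
Section~\ref{s:splittings} contains the definitions and the elementary properties of splittings. Nilpotency is not used there. In Section~\ref{s:hyperbolicity} we prove that the induced automorphism is hyperbolic. The conjugacy is constructed in Section~\ref{s:conjugacy}.

\section{Smale spaces and their splittings}
\label{s:splittings}

\subsection{Definitions}

We use Ruelle's definition~\cite{ruelle, putnam}, with the order of the arguments of the bracket as in~\cite{nek}.

\begin{defi}
\label{def:smale}
Let $f$ be a homeomorphism of a compact metric space $(\X, \rho)$. The pair $(\X, f)$ is a \emph{Smale space} if there are a continuous map $[\cdot, \cdot]$ from a neighborhood of the diagonal of $\X\times\X$ to $\X$ and constants $\epsilon>0$, $C\ge 1$, $0<\lambda<1$ such that the following holds for all $x, y, z$ at mutual distances less than $\epsilon$.
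\begin{enumerate}
\item $[x, x]=x$, $[[x, y], z]=[x, [y, z]]=[x, z]$, and $f[x, y]=[fx, fy]$.
\item If $[x, y]=x$, then $\rho(f^nx, f^ny)\le C\lambda^n\rho(x, y)$ for all $n\ge 0$. If $[x, y]=y$, then the same holds with $f^{-1}$ in place of $f$.
\end{enumerate}
\end{defi}

After decreasing $\epsilon$ we also have
\begin{equation}
\label{eq:converse}
\rho(f^nx, f^ny)<\epsilon\text{ for all }n\ge 0\quad\Longrightarrow\quad [x, y]=x.
\end{equation}
Indeed, put $z=[x, y]$. The point $f^nz=[f^nx, f^ny]$ is close to $f^nx$ and satisfies $[f^nx, f^nz]=f^nz$. Hence $\rho(x, z)\le C\lambda^n\mathop{\mathrm{diam}}\X$ for every $n\ge 0$.

The \emph{stable leaf} of $x$ consists of the points $y$ such that $\rho(f^nx, f^ny)\to 0$ as $n\to+\infty$. It carries the \emph{intrinsic topology}, in which the sets $\{y : [x, y]=x,\ \rho(x, y)<r\}$, for small $r>0$, form a basis of neighborhoods of $x$. Unstable leaves are defined in the same way using $f^{-1}$ and the condition $[x, y]=y$. The map $f$ carries leaves homeomorphically onto leaves. Passing to $f^{-1}$ and reversing the bracket exchanges the two kinds of leaves, so we usually give proofs only for the stable ones.

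On a product $A\times B$ we put $[(a, b), (a', b')]=(a, b')$. The sets $A\times\{b\}$ and $\{a\}\times B$ are called \emph{stable} and \emph{unstable plaques}, respectively.

\begin{defi}[{\cite[Definition~5.1]{nek}}]
\label{def:splitting}
A \emph{splitting} of $(\X, f)$ is a covering map $\pi$ from a product $\M=A\times B$ to $\X$ that preserves the bracket on a neighborhood of every point and maps every stable (unstable) plaque homeomorphically onto a stable (unstable) leaf.
\end{defi}

From now on $\X$ is connected and locally connected, and $\pi:\M=A\times B\arr\X$ is a splitting.

\subsection{Deck transformations}

\begin{lemma}
\label{lem:grid}
The space $\M$ is connected. For every compact set $K\subset\M$ and every open cover $\mathcal U$ of $\M$ there is a number $m$ with the following property. For all $(a, b), (a', b')\in K$ there are sequences $a=a_0, \ldots, a_m=a'$ and $b=b_0, \ldots, b_m=b'$ such that each cell $\{a_i, a_{i+1}\}\times\{b_j, b_{j+1}\}$ lies in an element of $\mathcal U$.
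\end{lemma}

\begin{proof}
Let $x, y$ lie in one stable leaf, and put $x'=f^nx$, $y'=f^ny$ for a large $n$. Then $[y', x']=y'$ by~\eqref{eq:converse}. Since $\X$ is compact and locally connected, $x'$ and $y'$ lie in a connected set $E$ of small diameter. The set $f^{-n}[E, x']$ is a connected subset of the leaf, and it contains $x$ and $y$. Thus $A$ is connected, and so is $B$.

The spaces $A$ and $B$ are Hausdorff, locally compact, and locally connected, because $\M$ is. Hence every compact subset of either of them lies in a compact connected subset. Choose compact connected $P, Q$ with $K\subset P\times Q$, and finite open covers $\{U_i\}$ of $P$ and $\{V_j\}$ of $Q$ such that each $U_i\times V_j$ lies in an element of $\mathcal U$. The required sequences, with repetitions allowed, are obtained from chains of overlapping sets $U_i$ and $V_j$.
\end{proof}

\begin{proposition}
\label{pr:unique}
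Let $\pi':A'\times B'\arr\X$ be another splitting, and let $\pi(x)=\pi'(x')$. Then there is a product $g$ of homeomorphisms $A\arr A'$ and $B\arr B'$ such that $g(x)=x'$ and $\pi'\circ g=\pi$.
\end{proposition}

\begin{proof}
The plaques through $x$ and through $x'$ are both identified with the leaves of $\pi(x)$. We may therefore assume that $A'=A$, $B'=B$, $x'=x$, and that $\pi=\pi'$ on the two plaques through $x$. We must show that $\pi=\pi'$ everywhere.

Join $x=(a_0, b_0)$ to an arbitrary point as in Lemma~\ref{lem:grid}, so that both maps preserve the bracket on each cell. Then
\[\pi(a_{i+1}, b_{j+1})=[\pi(a_{i+1}, b_j), \pi(a_i, b_{j+1})],\]
and the same holds for $\pi'$. By induction on $i+j$, the maps agree at all points $(a_i, b_j)$.
\end{proof}

Let $G$ be the group of deck transformations of $\pi$. It acts freely, since $\M$ is connected. Proposition~\ref{pr:unique} with $\pi'=\pi$ shows that $G$ is transitive on the fibers and consists of product maps. So $G$ acts on $A$ and on $B$, its action on $\M$ is proper and co-compact, and $\X=G\backslash\M$. If $U$ is a relatively compact open set with $GU=\M$, then the finite set $\{g : gU\cap U\ne\emptyset\}$ generates $G$, again because $\M$ is connected.

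The map $f\circ\pi$ is also a splitting. Hence there is a product homeomorphism $F$ of $\M$ with $\pi\circ F=f\circ\pi$. We fix one, and denote by $\phi$ the automorphism $g\mapsto FgF^{-1}$ of $G$.

\subsection{Chain metrics}

Fix $\delta>0$ with $2C\delta<\epsilon$. Choose finitely many relatively compact open product sets $R\subset\M$ whose images cover $\X$, such that $\pi|_R$ is injective, preserves the bracket, and has image of diameter less than $\delta$. Their $G$-translates have the same properties and form a locally finite cover $\mathcal R$ of $\M$.

Let $d(x, y)$ be the least $m$ for which there is a chain $x=x_0, \ldots, x_m=y$ in which any two consecutive points lie in a common element of $\mathcal R$. If $x$ and $y$ lie in one stable plaque, define $d_+(x, y)$ in the same way, using only chains inside that plaque. Define $d_-$ on unstable plaques likewise. These are integer-valued $G$-invariant metrics, and $d\le d_\pm$. We use them only to measure large distances; all topological notions refer to the original topology of $\M$.

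\begin{proposition}
\label{pr:metrics}
The metrics $d, d_+, d_-$ are finite and have the following properties.
\begin{enumerate}
\item A subset of $\M$ is $d$-bounded if and only if it is relatively compact.
\item For every $r$, the distances $d_+(x, [y, x])$ and $d_-(x, [x, y])$ are bounded on the set of pairs with $d(x, y)\le r$.
\item There is $N\ge 1$ such that, for all $n\ge N$ and all $x, y$ in one stable (respectively, unstable) plaque,
\[d_\pm(F^{\pm n}x, F^{\pm n}y)\le\tfrac12\bigl(d_\pm(x, y)+1\bigr).\]
\item If $\sup_{n\in\Z}d(F^nx, F^ny)<\infty$, then $x=y$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:grid} for $\mathcal U=\mathcal R$, the distances $d_+(x, [y, x])$ and $d_-(x, [x, y])$ are bounded when $x$ and $y$ range over a compact set. So the metrics are finite and compact sets are $d$-bounded. Conversely, every $d$-ball is covered by finitely many elements of $\mathcal R$. This proves~(1). Statement~(2) follows, since $G$ moves $x$ into a fixed compact set.

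For~(3) it suffices to show that $d_+(x, y)\le 2$ implies $d_+(F^nx, F^ny)\le 1$ for $n\ge N$. By Definition~\ref{def:smale},
\[\rho(\pi F^nx, \pi F^ny)\le 2C\lambda^n\delta<\epsilon\qquad\text{for all }n\ge 0,\]
so $[\pi F^nx, \pi F^ny]=\pi F^nx$ by~\eqref{eq:converse}. Choose $N$ so that $2C\lambda^N\delta$ is less than a Lebesgue number of the cover $\{\pi(R)\}$. For $n\ge N$, some $R\in\mathcal R$ contains $F^nx$ and a point $z$ with $\pi z=\pi F^ny$. Since $\pi|_R$ is injective and preserves the bracket, $z$ lies in the stable plaque of $F^nx$. So does $F^ny$, and $\pi$ is injective on this plaque. Hence $F^ny=z\in R$.

For~(4), put $z=[y, x]$. The number $m=\sup_{n\in\Z}d_+(F^nx, F^nz)$ is finite by~(2). By~(3) we have $m\le(m+1)/2$, so $m\le 1$. Applying Definition~\ref{def:smale} to $\pi F^{-n}x$ and $\pi F^{-n}z$, we get $\rho(\pi x, \pi z)\le C\lambda^n\delta$ for all $n\ge 0$. Thus $x=z$, i.e., $x$ and $y$ have the same first coordinate. By symmetry they have the same second coordinate.
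\end{proof}

\section{Hyperbolicity of the induced automorphism}
\label{s:hyperbolicity}

\subsection{The Malcev completion}
\label{ss:malcev}

Suppose from now on that $G$ is virtually nilpotent. Being finitely generated, it has a torsion-free nilpotent subgroup of finite index~\cite[17.2.2]{km}. Intersecting the finitely many subgroups of that index, we get a finitely generated torsion-free nilpotent subgroup $\Gamma$ of finite index that is invariant under all automorphisms of $G$.

We use the following results of A.~I.~Malcev, see~\cite[Chapter~II]{raghunathan}.
\begin{itemize}
\item The group $\Gamma$ is a co-compact lattice in a simply connected nilpotent Lie group $L$. The exponential map of $L$ is a diffeomorphism.
\item Every automorphism of $\Gamma$ extends uniquely to an automorphism of $L$.
\item Let $L=L_1\supset\cdots\supset L_{s+1}=\{1\}$ be the lower central series, and put $\Gamma_k=\Gamma\cap L_k$. Then $L/L_k$ is a simply connected nilpotent Lie group, $L_k/L_{k+1}$ is a vector space, and $\Gamma_k/\Gamma_{k+1}$ is a lattice in this space.
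\end{itemize}
Let $\Phi$ be the extension of $\phi|_\Gamma$ to $L$. The goal of this section is the following statement.

\begin{proposition}
\label{pr:hyperbolic}
The automorphism $\Phi$ is hyperbolic.
\end{proposition}

\subsection{Subadditive functions on a lattice}

\begin{lemma}
\label{lem:lattice}
Let $\Lambda$ be a lattice in a finite-dimensional real vector space $V$, and let $T$ be a linear automorphism of $V$ with $T\Lambda=\Lambda$. Let $D_+, D_-:\Lambda\arr[0, \infty)$ be subadditive functions such that
\begin{equation}
\label{eq:contraction}
D_+(Tg)\le\tfrac12\bigl(D_+(g)+1\bigr),\qquad D_-(T^{-1}g)\le\tfrac12\bigl(D_-(g)+1\bigr).
\end{equation}
Suppose that every set on which $D_++D_-$ is bounded is finite. Then $T$ is hyperbolic. Moreover, there is $r$ such that for all $g_1, g_2\in\Lambda$ some $g\in\Lambda$ satisfies
\[D_+(g-g_1)\le r,\qquad D_-(g-g_2)\le r.\]
\end{lemma}

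\begin{proof}
Let $\lfloor v\rfloor\in\Lambda$ be the integer part of $v\in V$ with respect to a basis of $\Lambda$. The differences $\lfloor T^{\pm 1}v\rfloor-T^{\pm 1}\lfloor v\rfloor$ take finitely many values. Hence there is $r$ such that $D_\pm(\lfloor T^{\pm 1}v\rfloor)\le\frac12(D_\pm(\lfloor v\rfloor)+r)$ for all $v$. Iterating, we get
\[D_\pm(\lfloor v\rfloor)\le 2^{-n}D_\pm(\lfloor T^{\mp n}v\rfloor)+r.\]
So $D_+(\lfloor v\rfloor)\le r$ if the backward orbit of $v$ is bounded, and $D_-(\lfloor v\rfloor)\le r$ if its forward orbit is bounded.

The vectors with bounded two-sided orbit form a linear subspace, on which $\lfloor v\rfloor$ therefore takes finitely many values. This subspace must be zero, so $T$ has no eigenvalue on the unit circle.

We can now write $g_2-g_1=v_--v_+$, where $T^nv_+\to 0$ and $T^{-n}v_-\to 0$ as $n\to+\infty$. Take $g=g_1+\lfloor v_-\rfloor=g_2+\lfloor v_+\rfloor$.
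\end{proof}

\subsection{Induction along the central series}

\begin{proof}[Proof of Proposition~\ref{pr:hyperbolic}]
Fix a point $o=(a_0, b_0)\in\M$. We prove, by downward induction on $k$, the statement
\begin{equation}
\tag{$\ast_k$}
\text{$\Gamma_ka_0\times\Gamma_kb_0$ lies within bounded distance of the orbit $\Gamma_ko$.}
\end{equation}
In the step from $k+1$ to $k$ we also show that $\Phi$ is hyperbolic on $L_k/L_{k+1}$. This is enough, since every eigenvalue of $D\Phi$ occurs on one of these quotients.

Statement $(\ast_{s+1})$ is trivial. Put $H=\Gamma_{k+1}$, and assume that $Ha_0\times Hb_0$ lies within distance $c$ of $Ho$. For $g\in\Gamma_k$ define
\begin{align*}
D_+(g)&=\sup_{(a, b)\in\M}\ \min_{h\in H}\ d_+\bigl((a, b), (hga, b)\bigr),\\
D_-(g)&=\sup_{(a, b)\in\M}\ \min_{h\in H}\ d_-\bigl((a, b), (a, hgb)\bigr).
\end{align*}
These are functions on the lattice $\Lambda=\Gamma_k/H$. We check the hypotheses of Lemma~\ref{lem:lattice} for the map $T$ induced by $\Phi^N$ on $L_k/L_{k+1}$.

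The coset $Hg$ is central in $\Gamma/H$, so it is invariant under conjugation by $\Gamma$. The minima above are therefore $\Gamma$-invariant functions of $x=(a, b)$, and we may restrict $x$ to a compact set. There they are at most $d_+(x, [gx, x])$ and $d_-(x, [x, gx])$, which are bounded by Proposition~\ref{pr:metrics}(1), (2). Thus $D_\pm$ are finite.

Moving from $(a, b)$ to $(h_2g_2a, b)$ and then to $(h_1g_1h_2g_2a, b)$, for suitable $h_1, h_2\in H$, we see that $D_+(g_1g_2)\le D_+(g_1)+D_+(g_2)$. Applying $F^N$ to the pair $(a, b)$, $(hga, b)$ and using Proposition~\ref{pr:metrics}(3), we get~\eqref{eq:contraction}. The same arguments apply to $D_-$.

Next, for all $g, g_1, g_2\in\Gamma_k$ we have
\begin{equation}
\label{eq:key}
d\bigl((g_1a_0, g_2b_0),\ gHo\bigr)\le D_+(gg_1^{-1})+D_-(gg_2^{-1})+c.
\end{equation}
Indeed, a move of length at most $D_+(gg_1^{-1})$ along a stable plaque brings the first coordinate into $Hga_0$. A move of length at most $D_-(gg_2^{-1})$ along an unstable plaque then brings the second coordinate into $Hgb_0$. We arrive in the set $Hga_0\times Hgb_0=g(Ha_0\times Hb_0)$, which lies within distance $c$ of $gHo$.

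Take $g_1=g_2=1$ in~\eqref{eq:key}. We see that the coset $gH$ contains an element moving $o$ by at most $D_+(g)+D_-(g)+c$. Since the action is proper, $D_++D_-$ can be bounded only on finite subsets of $\Lambda$. So Lemma~\ref{lem:lattice} applies, and $\Phi$ is hyperbolic on $L_k/L_{k+1}$.

Now take arbitrary $g_1, g_2\in\Gamma_k$, and let $g$ be given by Lemma~\ref{lem:lattice}. By~\eqref{eq:key}, the point $(g_1a_0, g_2b_0)$ lies within distance $2r+c$ of $gHo\subset\Gamma_ko$. This proves $(\ast_k)$.
\end{proof}

\section{Construction of the conjugacy}
\label{s:conjugacy}

We prove Theorem~\ref{th:main} in the following more precise form.

\begin{theorem}
\label{th:precise}
There is a homeomorphism $\Psi:\M\arr L$ that conjugates $F$ to $\Phi$, the action of $\Gamma$ to its action by left translations, and the action of $G$ to an action by affine maps.
\end{theorem}

\subsection{Hyperbolic automorphisms of nilpotent groups}

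We call a subset of $L$ \emph{bounded} if it is relatively compact. Let $L_+$ and $L_-$ be the subgroups of elements with bounded forward and backward $\Phi$-orbits, respectively. The exponential map conjugates $\Phi$ to a hyperbolic linear map. Hence $L_+\cap L_-=\{1\}$, and $\Phi^{\pm n}\to 1$ uniformly on bounded subsets of $L_\pm$ as $n\to+\infty$.

\begin{lemma}
\label{lem:bounded}
\begin{enumerate}
\item Let $\sigma$ be a bijection of a set $\Omega$, and let $c:\Omega\arr L$ be bounded. Then there is a bounded map $u:\Omega\arr L$ such that
\[u(\sigma\omega)=c(\omega)\,\Phi(u(\omega))\qquad\text{for all }\omega\in\Omega.\]
\item For every bounded $K\subset L$ there are bounded sets $K_\pm\subset L_\pm$ such that $K\subset K_+K_-$ and $K\subset K_-K_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove~(1) for all hyperbolic automorphisms of simply connected nilpotent Lie groups, by induction on the nilpotency class. If $L$ is a vector space, write $c=c_++c_-$ with $c_\pm(\omega)\in L_\pm$, and take
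\[u(\omega)=\sum_{n\ge 0}\Phi^nc_+(\sigma^{-n-1}\omega)-\sum_{n\ge 0}\Phi^{-n-1}c_-(\sigma^n\omega).\]
In general, solve the equation in $L/L_s$ and lift the solution to a bounded map $u_0:\Omega\arr L$. The map $z(\omega)=u_0(\sigma\omega)^{-1}c(\omega)\Phi(u_0(\omega))$ is bounded and takes values in the central vector group $L_s$. Let $w:\Omega\arr L_s$ be a bounded solution of $w(\sigma\omega)=z(\omega)\Phi(w(\omega))$. Then $u=u_0w$ is as required.

For~(2) we may assume that $K=K^{-1}$. Apply~(1) to $\Omega=K\times\Z$ and $\sigma(y, n)=(y, n+1)$, with $c(y, 0)=y$ and $c(y, n)=1$ for $n\ne 0$. Since $u$ is bounded, $u(y, 1)\in L_+$ and $u(y, 0)\in L_-$. Moreover, $y=u(y, 1)\,\Phi(u(y, 0))^{-1}$. This gives the first inclusion. If we enlarge $K_\pm$ to symmetric sets, the second one follows by taking inverses.
\end{proof}

\subsection{The nilpotent subgroup}

\begin{proposition}
\label{pr:conjugacy}
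There is a homeomorphism $\Psi:\M\arr L$ such that $\Psi\circ F=\Phi\circ\Psi$ and $\Psi(\gamma x)=\gamma\Psi(x)$ for all $\gamma\in\Gamma$ and $x\in\M$.
\end{proposition}

\begin{proof}
Choose a bounded set $E\subset\M$ that meets each $\Gamma$-orbit exactly once. Define $p:\M\arr\Gamma$ by $p(\gamma x)=\gamma$ for $x\in E$. A subset of $\M$ is bounded if and only if its image under $p$ is finite. The map $c(x)=p(Fx)^{-1}\Phi(p(x))$ is $\Gamma$-invariant and takes finitely many values on $E$. By Lemma~\ref{lem:bounded}(1) for $\Omega=\Gamma\backslash\M$, there is a bounded $\Gamma$-invariant map $u:\M\arr L$ with $u(Fx)=c(x)\Phi(u(x))$. The map
\[\Psi(x)=p(x)u(x)\]
then satisfies both required identities.

Since $u$ is bounded, images and preimages of bounded sets under $\Psi$ are bounded. Moving $x$ into $E$ by an element of $\Gamma$, we conclude that on any set of pairs $(x, x')$
\begin{equation}
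\label{eq:coarse}
d(x, x')\text{ is bounded}\quad\Longleftrightarrow\quad\Psi(x)^{-1}\Psi(x')\text{ is bounded}.
\end{equation}

\emph{Continuity.} Let $x_i\to x$, and let $y$ be a limit point of the bounded sequence $\Psi(x_i)$. For each $n\in\Z$ we have $d(F^nx, F^nx_i)\le 1$ for all large $i$. By~\eqref{eq:coarse}, the elements $\Phi^n(\Psi(x)^{-1}y)$ lie in a compact set that does not depend on $n$. So $\Psi(x)^{-1}y\in L_+\cap L_-$, and $y=\Psi(x)$.

\emph{Injectivity.} If $\Psi(x)=\Psi(x')$, then $\Psi(F^nx)=\Psi(F^nx')$ for all $n\in\Z$. Hence $x=x'$ by~\eqref{eq:coarse} and Proposition~\ref{pr:metrics}(4).

Being continuous, injective, and proper, $\Psi$ is a homeomorphism onto a closed set $Y\subset L$.

\emph{Surjectivity.} By~\eqref{eq:coarse} and Proposition~\ref{pr:metrics}(3), the map $\Psi$ sends each stable plaque into a left coset of $L_+$, and each unstable plaque into a left coset of $L_-$. Therefore $\Psi([x, x'])$ belongs to $\Psi(x)L_-\cap\Psi(x')L_+$. This intersection has only one point, because $L_+\cap L_-=\{1\}$. It follows that
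\begin{equation}
\label{eq:saturated}
YL_-\cap YL_+=Y.
\end{equation}

The set $Y$ contains a $\Gamma$-orbit, so $L=YK$ for some bounded $K$. Let $K_\pm$ be as in Lemma~\ref{lem:bounded}(2). Since $\Phi(Y)=Y$, for every $n$ we have
\[L=Y\Phi^n(K)\subset YL_-\Phi^n(K_+).\]
Given $y\in YL_+$, we can thus find $w_n\in\Phi^n(K_+)\subset L_+$ such that $yw_n^{-1}\in YL_-$. By~\eqref{eq:saturated}, $yw_n^{-1}\in Y$. But $w_n\to 1$ as $n\to+\infty$, and $Y$ is closed, so $y\in Y$. We have shown that $YL_+=Y$. By symmetry $YL_-=Y$. Finally, $L=L_+L_-$ by Lemma~\ref{lem:bounded}(2), and hence $Y=L$.
\end{proof}

\subsection{The finite extension}

\begin{proof}[Proof of Theorems~\ref{th:precise} and~\ref{th:main}]
Identify $\M$ with $L$ by $\Psi$. Then $F=\Phi$, and $\Gamma$ acts by left translations. For $g\in G$, let $\alpha_g$ be the automorphism of $L$ extending the automorphism $\gamma\mapsto g\gamma g^{-1}$ of $\Gamma$. Define a continuous map $t_g:L\arr L$ by
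\[g(y)=\alpha_g(y)\cdot t_g(y).\]
We have to show that $t_g$ is constant.

Let $\gamma\in\Gamma$. By uniqueness of extensions, $\alpha_{\gamma g}(y)=\gamma\alpha_g(y)\gamma^{-1}$ and $\Phi\circ\alpha_g=\alpha_{\phi(g)}\circ\Phi$. We also have $g(\gamma y)=\alpha_g(\gamma)g(y)$ and $\Phi\circ g=\phi(g)\circ\Phi$. Consequently,
\[t_g(\gamma y)=t_g(y),\qquad t_{\gamma g}(y)=\gamma\,t_g(y),\qquad\Phi(t_g(y))=t_{\phi(g)}(\Phi(y)).\]
Consider the set
\[\Delta=\{t_g(y)^{-1}t_g(y')\;:\;g\in G,\ y, y'\in L\}.\]
By the first identity, each $t_g$ has compact image. By the second, $t_g(y)^{-1}t_g(y')$ depends on $g$ only through the coset $\Gamma g$, and there are finitely many cosets. So $\Delta$ is compact. By the third identity, $\Phi(\Delta)=\Delta$. Hence $\Delta\subset L_+\cap L_-=\{1\}$, and every $t_g$ is constant. This proves Theorem~\ref{th:precise}.

The group $G$ now acts on $L$ by affine maps, freely, properly, and co-compactly, and it is normalized by the hyperbolic automorphism $\Phi$. The homeomorphism $\X=G\backslash\M\arr G\backslash L$ induced by $\Psi$ conjugates $f$ to the map induced by $\Phi$. This proves Theorem~\ref{th:main}.
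\end{proof}

\end{document}
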